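\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Shifted convolution sums against $GL_4$ and $GL_5$ cusp forms]
{Shifted convolution sums for $GL_3\times GL_2$ averaged against $GL_4$ and $GL_5$ cusp forms}
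\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_f(n)$ and $A_\pi(n)$ be the Hecke eigenvalues of cusp forms of level one on $GL_3$ and on $GL_4$ or $GL_5$. Let $\lambda(n)$ be $r_2(n)$, the divisor function, or the Hecke eigenvalue of a newform on $GL_2$. For $\phi\in C_c^\infty(0,\infty)$ we prove that
$$
\sum_{h\geq 1}A_\pi(h)\phi\Big(\frac hX\Big)\sum_{n\geq 1}A_f(n+h)\lambda(n)\phi\Big(\frac nX\Big)\ll X^{\frac32-\delta}
$$
with an absolute $\delta>0$. Square-root cancellation for every shift $h$ would give only the exponent $\frac32$. When the other Fourier coefficients of $f$ and $\pi$ are included with explicit weights, the sum is $O(X^{-A})$ for every $A$. The proof expresses it as a period of Speh representations on $GL_4$ or $GL_6$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A_f(n)=A_f(n,1)$ be the normalized Hecke eigenvalues of a cusp form $f$ for $SL_3(\Z)$, and let $\lambda(n)$ be the coefficients of a modular form. The shifted convolution sum
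\begin{equation}\label{1.1}
\sum_{n\geq1}A_f(n+h)\lambda(n)\phi\Big(\frac nX\Big)
\end{equation}
has been estimated in several cases by the circle method and Voronoi summation. For cuspidal $\lambda$, Munshi \cite{M} obtained the first power saving and Xi \cite{X} the bound $X^{21/22+\varepsilon}$. Sun \cite{S1} saved $X^{1/8-\varepsilon}$ for the coefficients $r_3(n)$ of $\theta^3$, and Blomer and Li \cite{BL} treated the divisor function. Hu and L\"u \cite{HL} recently reached the exponent $21/22$ for the divisor function and for binary $\theta$-series.

When $\lambda$ is essentially bounded on average, the expected size of \eqref{1.1} is $X^{1/2+\varepsilon}$. This is true in mean square over $h\ll X$ (see Lemma \ref{L3.1}). Hence
\begin{equation}\label{1.2}
\sum_{h\leq X}B(h)\sum_{n\geq1}A_f(n+h)\lambda(n)\phi\Big(\frac nX\Big)\ll X^{\frac32+\varepsilon}
\end{equation}
for any sequence $B(h)$ that is bounded in mean square. To improve on \eqref{1.2} one has to know how \eqref{1.1} oscillates with $h$.

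For $GL_2\times GL_2$ this information comes from the spectral decomposition (see \cite{BH}). In this way Hulse, Kuan, Lowry-Duda and Walker \cite{HKLW} proved the bound $X^{1+\varepsilon}$ for triple sums of three holomorphic forms; see also \cite{Bl}, \cite{Li}, \cite{Lu}. No such decomposition is known for \eqref{1.1}. Its averages over $h$ were studied by Sun \cite{S2}, Harun and Singh \cite{HS} and Leung \cite{Le}. If $B(h)$ comes from a cusp form on $GL_r$ with $r\geq4$, the Voronoi formula with moduli near $X^{1/2}$ produces a sum of length $X^{r/2-1}\geq X$. We know of no improvement of \eqref{1.2} in that case.

We obtain one for $r=4$ and $r=5$. Let $f$ and $\pi$ be cuspidal automorphic representations of $PGL_3(\A_\Q)$ and $PGL_r(\A_\Q)$ that are unramified at all primes, for example those generated by Hecke--Maass cusp forms for $SL_3(\Z)$ and $SL_r(\Z)$. Denote their normalized Fourier coefficients by $A_f(n_1,n_2)$ and $A_\pi(n_1,\dots,n_{r-1})$, and put $A_\pi(n)=A_\pi(n,1,\dots,1)$. Let $\lambda$ be one of the following:
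\begin{enumerate}
\item[(i)] the normalized Hecke eigenvalues of a holomorphic or Maass cuspidal newform of level $N$ and nebentypus $\chi$;
\item[(ii)] $\chi_1*\chi_2$, where $\chi_1,\chi_2$ are primitive Dirichlet characters, possibly trivial. Here $N$ is the product of their conductors and $\chi=\chi_1\chi_2$.
\end{enumerate}
We extend all coefficients to negative integers as even functions.

\begin{theorem}\label{T1}
Let $r\in\{4,5\}$ and $\phi_1,\phi_2,\phi_3\in C_c^\infty(\R^\times)$. There is an absolute constant $\delta>0$ such that, for $X\geq1$,
$$
\sum_{a+b+c=0}\lambda(a)A_f(b)A_\pi(c)\,\phi_1\Big(\frac aX\Big)\phi_2\Big(\frac bX\Big)\phi_3\Big(\frac cX\Big)\ll X^{\frac32-\delta}.
$$
\end{theorem}

Much more is true if all Fourier coefficients are allowed to take part, as they do in a Rankin--Selberg convolution. From now on
$$
n=4\ \text{ if } r=4,\qquad n=6\ \text{ if } r=5.
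$$
For a vector $\mm=(m_2,\dots,m_n)$ of positive integers, put $|\mm|=m_2\cdots m_n$, $M=m_2^2m_3^3\cdots m_n^n$ and
$$
w(\mm)=\begin{cases}
\chi(m_2m_3m_4^2)\lambda(m_3)A_f(m_4),&r=4,\\
\chi(m_2m_3m_4^2m_5^2m_6^3)\lambda(m_3)\lambda(m_5)A_f(m_4,m_5)A_\pi(m_6),&r=5.
\end{cases}
$$
Define the finite sums
\begin{align}
\mathscr S_\mm(Y)&=\sum_{a+b+c=0}\lambda(a)A_f(b,m_2)A_\pi(c,m_2,\dots,m_{r-1})\,\phi_1\Big(\frac aY\Big)\phi_2\Big(\frac bY\Big)\phi_3\Big(\frac cY\Big),\nonumber\\
\mathscr T_d(X)&=\sum_{(|\mm|,Nd)=1}\frac{M}{|\mm|}\,w(\mm)\,\mathscr S_\mm\Big(\frac XM\Big).\label{1.3}
\end{align}
The sum in Theorem \ref{T1} is the term $\mm=(1,\dots,1)$.

\begin{theorem}\label{T2}
For every $A\geq0$ there is a constant $C$, depending only on $A$, such that
$$
\mathscr T_d(X)\ll_A d^{C}X^{-A}
$$
for all $X\geq1$ and all square-free $d$ coprime to $N$.
\end{theorem}

\begin{remark}
Case (ii) contains the divisor function and $\frac14r_2$. By linearity, Theorem \ref{T1} holds for the $\theta$-series of any positive binary form of fundamental discriminant. The signs of $a,b,c$ are unrestricted. So the theorem also bounds the shifted convolution sums for $GL_5\times GL_3$ and $GL_4\times GL_3$, averaged over shifts $h=x^2+y^2$.
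\end{remark}

\begin{remark}
By Theorem \ref{T2}, the Dirichlet series $\int_0^\infty\mathscr T_1(X)X^{-s-1}\dd X$ is entire, although it is built from an additive convolution. The triples $(2,3,4)$ and $(2,3,5)$ are those of the diagrams $E_7$ and $E_8$. They also occur, for multiplicative triple products, in the Langlands--Shahidi method \cite{KS}. Our proof does not use exceptional groups.
\end{remark}

\begin{remark}
Both theorems are unconditional. They say nothing new about a single shift $h$, and they do not cover $r\geq6$ or half-integral weight. The constant $\delta$ is small, and we have not computed it.
\end{remark}

We now describe the proof. The sum in Theorem \ref{T1} is the integral over a circle of a product of three exponential sums. Suppose that three functions on the affine group $SL_{k-1}\ltimes\mathbb G_a^{k-1}$ are given, and that one of them is automorphic on $GL_k$. Parseval's identity then converts the integral of their product into an integral of the same kind over $SL_k\ltimes\mathbb G_a^k$. A form on $GL_q$ can play the automorphic role whenever $q\mid k$, through its Speh representation. Each $k$ with $2\leq k\leq n-1$ is divisible by exactly one of $2,3,r$, and $n$ is divisible by two of them. So we can climb to $GL_n$, where two of the factors are automorphic at the same time. There the sum becomes an inner product with a theta series, which is negligible by Poisson summation. Theorem \ref{T1} follows by sieving out the terms with $|\mm|>1$.

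The individual unfolding steps and the archimedean argument in Lemma \ref{L4.2} are modelled on Rankin--Selberg theory \cite{JS}, and the theta series on \cite{GJ}. Speh representations appear in other Rankin--Selberg integrals, for instance in \cite{CFGK} and \cite{LM}. The sequence of steps is analogous to Katz's middle convolution algorithm \cite{K}.

\medskip
\noindent{\bf Notation.} Implied constants may depend on the forms, the $\phi_i$ and $\varepsilon$, but not on $d$ or $X$. We write $e(x)=e^{2\pi ix}$, and $\psi$ is the character of $\Q\backslash\A$ with $\psi_\infty(x)=e(x)$. The quotient $[G]=G(\Q)\backslash G(\A)$ carries its probability measure. We embed $GL_k$ in $GL_l$ in the upper left corner and put $\underline y=\diag(y,1,\dots,1)$. Right translation is written $(xF)(z)=F(zx)$. The principal congruence subgroup of level $L$ in $GL_l(\widehat\Z)$ is $K(L)$. Finally, $\|x\|$ is the largest absolute value of an entry of $x_\infty$ or $x_\infty^{-1}$.

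\section{Preliminaries on cusp forms and Speh representations}

Rankin--Selberg theory and the Hecke relations give (see \cite{G})
\begin{equation}\label{2.1}
\sum_{n_1n_2^2\cdots n_{r-1}^{r-1}\leq Y}|A_\pi(n_1,\dots,n_{r-1})|^2\ll Y,\qquad \sum_{m\leq Y}|\lambda(m)|^2\ll Y^{1+\varepsilon},
\end{equation}
the corresponding bound for $f$, and
\begin{equation}\label{2.2}
A_f(b,m)=\sum_{l\mid(b,m)}\mu(l)A_f(b/l)\overline{A_f(m/l)}.
\end{equation}

Let $\cN_l$ be the group of upper unitriangular matrices in $GL_l$, and $\cU_j$ the unipotent radical of the standard parabolic subgroup of type $(j,l-j)$. For diagonal $t$, put $\alpha_j(t)=t_j/t_{j+1}$. Automorphic representations are realized on smooth functions of uniform moderate growth, so that the vectors of a given level form a Fr\'echet space. For $\eta\in\Q^{l-1}$ set
$$
W_F^\eta(x)=\int_{[\cN_l]}F(ux)\,\overline\psi\Big(\sum_j\eta_ju_{j,j+1}\Big)\dd u.
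$$
If $\gamma$ is rational and diagonal, then
\begin{equation}\label{2.3}
W_F^\eta(\gamma x)=W_F^{\eta'}(x),\qquad \eta_j'=\eta_j\alpha_j(\gamma).
\end{equation}

Let $g$ be the representation of $GL_2(\A)$ with $L(s,g)=\sum\lambda(m)m^{-s}$. In this section $\tau$ is one of $g,f,\pi$, and $q\in\{2,3,r\}$ is its degree. Its central character is $\omega_\tau$ and its coefficients are $A_\tau$, so that $A_g=\lambda$. We call $\eta\in\Q^{qk-1}$ \emph{regular} if $\eta_j=0$ for $q\mid j$ and $\eta_j=\pm1$ otherwise.

\begin{lemma}\label{L2.1}
For $k\geq1$ there is an automorphic representation $\Delta(\tau,k)$ of $GL_{qk}(\A)$, with central character $\omega_\tau^k$, whose vectors $F$ have the following properties.
\begin{enumerate}
\item $W_F^\eta=0$ if $q$ consecutive entries of $\eta$ are nonzero.
\item If $\tau$ is cuspidal and $q\nmid j$, the constant term of $F$ along $\cU_j$ vanishes.
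\item Let $\eta$ be regular. For every $x$, the function
$$
(x_1,\dots,x_k)\mapsto W_F^\eta(\diag(x_1,\dots,x_k)x)\prod_{i=1}^k|\det x_i|^{-(q-1)(k+1-2i)/2}
$$
on $GL_q(\A)^k$ is a Whittaker function of $\tau\otimes\dots\otimes\tau$. Moreover, $W_F^\eta\neq0$ for some $F$ that is spherical at all primes where $\tau$ is unramified.
\end{enumerate}
The exponent of moderate growth is bounded in terms of $qk$.
\end{lemma}

\begin{proof}
Put $\varrho_i=i-(k+1)/2$. For cuspidal $\tau$ we take the Speh representation, about which we quote the following from \cite{J}, \cite{MW1} (see also \cite{JL}). The iterated residues of the Eisenstein series induced from $\bigotimes_i\tau|\det|^{-\varrho_i}$ form an irreducible square-integrable representation. Its local components are the Langlands quotients, and are unramified where $\tau$ is. Its constant terms vanish along all standard parabolic subgroups having a block of size not divisible by $q$. The constant term of type $(q,\dots,q)$ is a nonzero map into the representation unitarily induced from $\bigotimes_i\tau|\det|^{\varrho_i}$. Since cusp forms are generic, (2) and (3) follow.

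In case (ii), let $E(x,s)$ be the Eisenstein series attached to the representation $I(s)$ induced from the character $\chi_1(\det)|\det|^{s/2}\otimes\chi_2(\det)|\det|^{-s/2}$ of $GL_k\times GL_k$. It is holomorphic at $s=0$, which lies on the unitary axis \cite{MW2}. We unfold $W_E^\eta$ for regular $\eta$ and large $\mathrm{Re}\,s$, as in \cite{C}. The $\cN_{2k}$-orbits on the Grassmannian correspond to words with $k$ letters $1$ and $k$ letters $2$. The stabilizer contains the $j$-th simple root group unless the word has a descent at $j$. So only the word $2121\cdots21$ contributes.

The integral over this orbit is the intertwining integral for the word $1212\cdots12$, followed by $k$ Jacquet integrals on $GL_2$. The rank one factors of the intertwining integral have exponents $s+j-i$ with $1\leq i<j\leq k$. Thus it converges at $s=0$ at each place, and maps into the representation induced from $\bigotimes_ig|\det|^{\varrho_i}$. It is not zero, as one sees from a section supported near a point of the orbit. The Jacquet integrals are entire, and they give an injective map to the Whittaker model at $s=0$, because the local components of $g$ are irreducible and generic. The unramified primes contribute normalized spherical functions and the factor
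$$
L(s+1)^{-k}\prod_{i<j}\frac{L(s+j-i)}{L(s+j-i+1)}=\prod_{j=1}^kL(s+j)^{-1},
$$
where $L$ is the partial $L$-function of $\chi_1\overline\chi_2$.

If $\chi_1\neq\chi_2$, the functions $E(x,0)$ therefore satisfy (3). If $\chi_1=\chi_2$, twist so that both are trivial. The scattering coefficient of the spherical vector is $\prod_{j=1}^k\xi(j-s)/\xi(j+s)$, where $\xi$ is the completed zeta function, and it equals $-1$ at $s=0$. Since $I(0)$ is irreducible \cite{Be}, \cite{V}, the series $E(x,0)$ vanishes for all sections. The derivatives $\partial_sE(x,0)$ then form a quotient of $I(0)$, and it satisfies (3).

To prove (1), take a prime $p$ at which $\tau$ is unramified, with inducing characters $\mu_1,\dots,\mu_q$. The $GL_{qk}(\Q_p)$-module generated by $F$ has finite length. Its constituents occur in the representation $I_p$ induced from the character $\bigotimes\mu_i(\det)$ of $GL_k^q$; for cuspidal $\tau$ this follows by comparing Satake parameters. The orbits now correspond to words in $q$ letters. By Bruhat theory, the Jacquet module of $I_p$ twisted by $\eta$ vanishes unless some word has a descent at every $j$ with $\eta_j\neq0$. No word has $q$ consecutive descents. As the twisted Jacquet functor is exact \cite{BZ}, (1) follows.

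The real parts of the cuspidal exponents lie in a finite set depending only on $qk$. This gives the last assertion, by \cite[I.4.1]{MW2}.
\end{proof}

Suppose that $F$ is spherical at $p$, that $\eta$ is regular and that $x_p=1$. Let $t\in GL_{qk}(\Q_p)$ be diagonal, with $q\times q$ blocks $t^{(i)}$. By (3) and Shintani's formula \cite{Sh},
\begin{equation}\label{2.4}
W_F^\eta(xt)=W_F^\eta(x)\prod_{i=1}^k|\det t^{(i)}|^{(q-1)(k+1-2i)/2}\,W_p(t^{(i)}),
\end{equation}
where for diagonal $t\in GL_q(\Q_p)$
$$
W_p(t)=\omega_\tau(t_q)A_\tau(\alpha_1(t),\dots,\alpha_{q-1}(t))\prod_{j=1}^{q-1}|\alpha_j(t)|^{j(q-j)/2}.
$$
Here a finite idele in the argument of $A_\tau$ stands for the positive generator of its ideal, and $A_\tau$ vanishes at non-integers.

\begin{lemma}\label{L2.2}
Let $\eta$ be regular with $\eta_1=1$, and let $\phi\in C_c^\infty(\R^\times)$. There is an $F\in\Delta(\tau,k)$, spherical where $\tau$ is unramified, such that
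$$
W_F^\eta(\underline y)=|y|^{(q-1)k/2}\phi(y_\infty)A_\tau(y_{\rm fin}),\qquad y\in\A^\times,
$$
and $W_F^{(0,\eta_2,\eta_3,\dots)}(x)=0$ whenever $x_\infty\in GL_1(\R)$.
\end{lemma}

\begin{proof}
Take $F$ as in Lemma \ref{L2.1} (3). By \eqref{2.4} and the Iwasawa decomposition, a translation at the infinite and ramified places achieves $W_F^\eta(1)\neq0$. The product of the ramified local components of $\tau$ is irreducible. So an element of the Hecke algebra of the first block acts on its vectors of the given level as $W\mapsto W(1)W_{\rm new}$. After applying it, the finite part of $W_F^\eta(\underline y)$ is as required.

The real part is a smooth function of $y_\infty$ that does not vanish at $1$. Translation by $GL_1(\R)$ dilates this function. Convolution along the first root group multiplies it by any prescribed element of $C_c^\infty(\R^\times)$, and such a convolution annihilates the coefficient with $\eta_1=0$ at the stated points. A partition of unity completes the proof.
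\end{proof}

We also need a quantitative form of a standard decay estimate. Let $\epsilon_j(x)$ be the norm of $\mathrm{Ad}(x_\infty^{-1})$ on the Lie algebra of $\cU_j(\R)$. If $x_\infty$ lies in a Siegel set and has diagonal part $t$, then $\epsilon_j(x)\ll\alpha_j(t)^{-1}$.

\begin{lemma}\label{L2.3}
Let $\Psi$ be a function of class $C^\kappa$ and level $L$ on $[SL_n]$, whose constant term along $\cU_j$ vanishes. Suppose that its right derivatives of order at most $\kappa$ are $O(\|x\|^B)$ on $SL_n(\R)SL_n(\widehat\Z)$. Then on this set
$$
\Psi(x)\ll_{B,\kappa}L^{B+\kappa}\|x\|^B\epsilon_j(x)^\kappa.
$$
\end{lemma}

\begin{proof}
The function $u\mapsto\Psi(ux)$ on the vector group $\cU_j(\R)$ has period $L$ in each coordinate and mean zero, and so do its derivatives. It is therefore bounded by $O(L^\kappa)$ times its derivatives of order $\kappa$. These are $O(\epsilon_j(x)^\kappa(L\|x\|)^B)$.
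\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

We begin with the mean value estimate behind \eqref{1.2}. Put $U(m)=\sum_{l\mid m}|A_f(l)|$.

\begin{lemma}\label{L3.1}
For $Y>0$ and $m\geq1$, we have
$$
\sum_{c\in\Z}\Big|\sum_{a+b=-c}\lambda(a)A_f(b,m)\phi_1\Big(\frac aY\Big)\phi_2\Big(\frac bY\Big)\Big|^2\ll Y^{2+\varepsilon}U(m)^2.
$$
\end{lemma}

\begin{proof}
For $l\geq1$ put $Z=Y/l$ and
$$
\mathscr F(\sigma)=\sum_a\lambda(a)\phi_1\Big(\frac aY\Big)e(a\sigma),\qquad
\mathscr G(\sigma)=\sum_bA_f(b)\phi_2\Big(\frac bZ\Big)e(b\sigma).
$$
By \eqref{2.2} and Parseval's identity, it suffices to show that $\int_0^1|\mathscr F(\sigma)\mathscr G(l\sigma)|^2\dd\sigma\ll Y^{2+\varepsilon}$. We may assume that $Z\gg1$.

Let $\hgt(z)=\max_{\gamma\in SL_2(\Z)}\mathrm{Im}\,\gamma z$. Then $\hgt(z)\leq\max(\mathrm{Im}\,z,1/\mathrm{Im}\,z)$ and $\hgt(z)\leq l\hgt(lz)$. By Lemma \ref{L2.2}, $Y^{-1/2}\mathscr F(\sigma)$ is the value of a fixed vector of $\Delta(g,1)$ at a point above $\sigma+i/Y$. This vector is $O(\hgt^{1/2+\varepsilon})$, so
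$$
|\mathscr F(\sigma)|^2\ll Y^{1+\varepsilon}\,l\hgt(l\sigma+i/Z).
$$
It remains to prove that
\begin{equation}\label{3.1}
\int_0^1|\mathscr G(\sigma)|^2\hgt(\sigma+i/Z)\dd\sigma\ll Z^{1+\varepsilon}.
\end{equation}

Take $F\in\Delta(f,1)$ from Lemma \ref{L2.2}, with $\eta=(1,1)$ and $\phi=\phi_2$. For $x\in SL_2(\R)$, let $P(x)$ be the Fourier coefficient of $F$ along $\cU_2$ with frequency $(0,1)$, evaluated at $\diag(Z^{-1/2}x,1)$. Then $\mathscr G(\sigma)=ZP(x_\sigma)$, where $x_\sigma$ is the upper triangular matrix with positive diagonal that sends $i$ to $\sigma+i/Z$. The form $F$ and its derivatives are bounded. So Bessel's inequality on $[\cU_2]$ gives, for each right derivative $D$,
$$
\sum_{\gamma\in\cN_2(\Z)\backslash SL_2(\Z)}|DP(\gamma x)|^2\ll1
$$
uniformly in $x$ and $Z$. Apply Sobolev's inequality on a ball of radius one about $x_\sigma$. The left side of \eqref{3.1} is then
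$$
\ll Z\sum_D\int_{\substack{\cN_2(\Z)\backslash SL_2(\R)\\ \mathrm{Im}\,xi\,\asymp\,1/Z}}|DP(x)|^2\hgt(xi)\dd x
\ll Z\int_{\substack{SL_2(\Z)\backslash SL_2(\R)\\ \hgt(xi)\ll Z}}\hgt(xi)\dd x,
$$
where $D$ runs over a finite set. This is $O(Z\log(2+Z))$.
\end{proof}

Next we introduce the period. Let $V_k$ be the group of matrices $u(v)=\left(\begin{smallmatrix}I_k&v\\0&1\end{smallmatrix}\right)$, and put $S_{k+1}=SL_k\ltimes V_k$. We consider triples $(F_1,F_2,F_3)$ in
$$
\Delta(g,2)\times\Delta(f,1)\times\Delta(\pi,1)\quad(r=4),\qquad
\Delta(g,3)\times\Delta(f,2)\times\Delta(\pi,1)\quad(r=5).
$$
Two of the three functions live on $GL_n$. The other is a cusp form on $GL_{n-1}$, which we extend to $GL_{n-1}\ltimes V_{n-1}$ as a function invariant under $V_{n-1}(\A)$. Denote its Hecke eigenvalues by $A_*(m)$, so that $A_*=A_f$ for $r=4$ and $A_*=A_\pi$ for $r=5$. For $\bF=F_1\otimes F_2\otimes F_3$ and $y\in\Q^\times\backslash\A^\times$, put
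\begin{equation}\label{3.2}
J_\bF(y)=\int_{[S_n]}F_1(s\underline y)F_2(s\underline y)F_3(s\underline y)\dd s,
\end{equation}
and extend this linearly to finite sums of tensors.

Let $d$ run over the square-free integers coprime to $N$. We call a family $(\bF_d)$ \emph{admissible} if there are an absolute constant $C_1$ and a finite set of triples $(F_1,F_2,F_3)$, independent of $d$ and spherical at all $p\nmid N$, with the following property. Each $\bF_d$ is a linear combination of translates $x_1F_1\otimes x_2F_2\otimes x_3F_3$, with coefficients of total absolute value at most $d^{C_1}$. Here $x_i$ is trivial at all places not dividing $d$, and $d^{C_1}x_i^{\pm1}$ is integral.

Let $\mathscr T_d^\flat(X)$ be the part of \eqref{1.3} with $m_n=1$. For $m\geq1$, let $m_*$ be the finite idele with components $p^{\mathrm{ord}_pm}$. The next two propositions are proved in Sections 4 and 5.

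\begin{proposition}\label{P3.2}
There are an admissible family $(\bF_d)$ and constants $c_d\asymp1$ such that, for every idele $y$,
$$
J_{\bF_d}(y)=c_d\,|y|^{\frac32}\,\mathscr T_d^\flat(|y|^{-1}).
$$
\end{proposition}

\begin{proposition}\label{P3.3}
Let $(\bF_d)$ be admissible and $A\geq0$. For real $0<y\leq1$, we have
$$
\sum_{(m,Nd)=1}\frac{\chi(m)^{n/2}A_*(m)}{m^{1+n/2}}\,J_{\bF_d}(ym_*^{-n})\ll_A d^{C}y^{A},
$$
where $C$ depends only on $A$.
\end{proposition}

Take $y=1/X$. Since $|ym_*^{-n}|=m^n/X$, Proposition \ref{P3.2} shows that the sum in Proposition \ref{P3.3} equals
$$
c_dX^{-\frac32}\sum_{(m,Nd)=1}m^{n-1}\chi(m)^{n/2}A_*(m)\,\mathscr T_d^\flat\Big(\frac X{m^n}\Big)=c_dX^{-\frac32}\mathscr T_d(X).
$$
This proves Theorem \ref{T2}.

We turn to Theorem \ref{T1}. Write $u_\mm$ for the summand in \eqref{1.3}; it vanishes unless $M\ll X$. We claim that, for $R\geq1$,
\begin{equation}\label{3.3}
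\sum_{|\mm|>R}|u_\mm|\ll X^{\frac32+\varepsilon}R^{-\frac12}.
\end{equation}
Consider a box $M_j\leq m_j<2M_j$, and put $H=\prod M_j$ and $Y=X/\prod M_j^j$. By Lemma \ref{L3.1} and Cauchy's inequality, first in $c$ and then in $\mm$, the box contributes
$$
\ll\frac{X^{1+\varepsilon}}{H}\Big(\sum_\mm|w(\mm)|^2U(m_2)^2\Big)^{\frac12}
\Big(\sum_\mm\sum_{1\leq c\ll Y}|A_\pi(c,m_2,\dots,m_{r-1})|^2\Big)^{\frac12}.
$$
By \eqref{2.1}, the first sum is $O(X^\varepsilon HE)$, where $E=1$ for $r=4$ and $E=M_5^2$ for $r=5$. In the latter case we have used $\sum|A_f(m_4,m_5)|^2\ll M_4M_5^2$ and $|\lambda(m_5)|^2\ll M_5^{1+\varepsilon}$. The second sum is
$$
\ll Y\prod_{j<r}M_j^j\prod_{j\geq r}M_j\leq X/E.
$$
Hence the box contributes $O(X^{3/2+\varepsilon}H^{-1/2})$, and \eqref{3.3} follows.

Now detect $|\mm|=1$ by $\sum_{d\mid|\mm|}\mu(d)$. For square-free $d$, the condition $d\mid|\mm|$ is detected by the sum of $\mu(l)$ over the divisors $l$ of $d$ that are coprime to $|\mm|$. The sum in Theorem \ref{T1} is therefore
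$$
\sum_{\substack{d\leq R\\(d,N)=1}}\mu(d)\sum_{l\mid d}\mu(l)\mathscr T_l(X)+O\Big(X^\varepsilon\sum_{|\mm|>R}|u_\mm|\Big)
\ll R^{C+2}+X^{\frac32+\varepsilon}R^{-\frac12},
$$
where $C\geq0$ is the constant of Theorem \ref{T2} for $A=0$. With $R=X^{1/(C+2)}$ we obtain Theorem \ref{T1}, with $\delta=1/(2C+5)$.

\section{Proof of Proposition \ref{P3.2}}

For $a,b,c\in\Q$, define three characters by the following table.
$$
\begin{array}{c|c|c}
&r=4&r=5\\ \hline
\eta^{(1)}&(a,\,0,\,1)&(a,\,0,\,1,\,0,\,1)\\
\eta^{(2)}&(b,\,1,\,0)&(b,\,1,\,0,\,1,\,-1)\\
\eta^{(3)}&(c,\,-1,\,-1)&(c,\,-1,\,-1,\,-1,\,0)
\end{array}
$$
In each position $k\geq2$ the three entries are $0,1,-1$ in some order. For $a+b+c=0$ and $x\in GL_{n-1}(\A)$, put
$$
\cW_\bF^{a,b,c}(x)=\prod_{i=1}^3W_{F_i}^{\eta^{(i)}}(x).
$$
This function is left invariant under $\cN_{n-1}(\A)$.

The bottom row identifies $S_k\backslash SL_k$ with the nonzero vectors of length $k$. We give it the additive Haar measure at each place, and we give $\cN_k\backslash SL_k$ the resulting iterated measure.

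\begin{lemma}\label{L4.1}
With an absolute constant $c_0>0$, we have
$$
J_\bF(y)=c_0|y|^{2-n}\sum_{\substack{a,b,c\in\Q\\a+b+c=0}}\int_{\cN_{n-1}(\A)\backslash SL_{n-1}(\A)}\cW_\bF^{a,b,c}(\underline yx)\dd x,
$$
and the right side converges absolutely.
\end{lemma}

\begin{proof}
Put $F_i^{(n)}=F_i$ and, for $k=n-1,\dots,2$,
$$
F_i^{(k)}(x)=\int_{[V_k]}F_i^{(k+1)}(u(v)x)\,\overline\psi(\eta_k^{(i)}v_k)\dd v.
$$
Then $F_i^{(k)}$ is left invariant under $S_k(\Q)$. We make two observations for $2\leq k\leq n-1$.

(a) \emph{If $\eta_k^{(i)}=0$, then $F_i^{(k+1)}$ is left invariant under $V_k(\A)$.} For $k=n-1$ this holds by definition. Let $k<n-1$, and suppose that $F_i^{(k+1)}$ has a nonzero Fourier coefficient of nonzero frequency. By the action of $SL_k(\Q)$, we may take the frequency to be $e_k=(0,\dots,0,1)$. Expanding along $V_{k-1},\dots,V_1$ in the same way, we find an $\eta$ with $W_{F_i}^\eta\neq0$, $\eta_k\neq0$ and $\eta_j=\eta_j^{(i)}$ for $j>k$. By the table, $\eta$ has two consecutive nonzero entries if $i=1$, and three if $i=2$. This contradicts Lemma \ref{L2.1} (1).

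(b) \emph{One of the other two functions has mean zero on $[V_k]$.} For $k<r$ this is true of $F_3^{(k+1)}$, since $F_3$ is cuspidal. For $k=r=5$ it is true of $F_2$, by Lemma \ref{L2.1} (2).

Let $J_k(x)=\int_{[S_k]}\prod_iF_i^{(k)}(sx)\dd s$. The nonzero frequencies of $V_k$ are the vectors $e_k\gamma$ with $\gamma\in S_k(\Q)\backslash SL_k(\Q)$. By (a), (b) and Parseval's identity,
$$
J_{k+1}(x)=\int_{[SL_k]}\sum_{\gamma\in S_k(\Q)\backslash SL_k(\Q)}\prod_{i=1}^3F_i^{(k)}(\gamma hx)\dd h.
$$
This converges absolutely by Cauchy's inequality, because $F_3^{(k+1)}$ decays rapidly on $[S_{k+1}]$ and the other factors have moderate growth. Unfolding shows that $J_{k+1}(x)$ is a constant multiple of $\int_{S_k(\A)\backslash SL_k(\A)}J_k(hx)\dd h$. Also $J_2(x)=\sum_{a+b+c=0}\cW_\bF^{a,b,c}(x)$. We iterate, starting from $J_\bF(y)=J_n(\underline y)$, and conjugate the variable of integration by $\underline y$. The Jacobian is $|y|^{-1}$ for each of the $n-2$ values of $k$. This gives the formula as an iterated integral.

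For absolute convergence write $x=\gamma th$, where $\gamma$ and $t$ are positive diagonal matrices of determinant one, rational and real respectively, and $h$ lies in the maximal compact subgroup. Absorb $\gamma$ into the characters by \eqref{2.3}. The new characters determine $\gamma,a,b,c$. The coefficient $W_{F_i}^\eta(\underline yth)$ vanishes unless $\eta$ lies in a fixed lattice, and integration by parts bounds it by
$$
O_A\Big(\|t\|^{O(1)}\prod_j(1+|\eta_j|\alpha_j(t))^{-A}\Big).
$$
For each $j$, one of the three characters has $\eta_j\neq0$; for $j=1$ this is because only $c\neq0$ contributes. Since $\prod_j\alpha_j(t)^j=1$, the norm $\|t\|$ is bounded by a power of $\max_j\alpha_j(t)$. Convergence follows.
\end{proof}

The next lemma removes the integral at one place.

\begin{lemma}\label{L4.2}
Let $\wp$ be a place of $\Q$. For every $\bF$ there is an $\bF'$ such that
$$
\int_{\cN_{n-1}(\Q_\wp)\backslash SL_{n-1}(\Q_\wp)}\cW_{\bF'}^{a,b,c}(zx)\dd x=\cW_\bF^{a,b,c}(z)
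$$
for all $a+b+c=0$ and all $z\in GL_{n-1}(\A)$ with $z_\wp\in GL_1(\Q_\wp)$. It is spherical at each prime other than $\wp$ at which $\bF$ is spherical.

If $\wp=p$ and $\bF$ is spherical at $p$, we may take $\bF'=T_p\bF$. Here $T_p$ is a linear combination of translations by $p$-adic triples $(x_1,x_2,x_3)$ with $p^{C_1}x_i^{\pm1}$ integral, and its coefficients have total absolute value at most $p^{C_1}$. The constant $C_1$ is absolute.
\end{lemma}

\begin{proof}
All groups are taken over $\Q_\wp$. Let $L_k(\bF)$ be the integral of $\cW_\bF^{a,b,c}(zx)$ over $\cN_k\backslash SL_k$, so that $L_1(\bF)=\cW_\bF^{a,b,c}(z)$. It suffices to find, for $2\leq k\leq n-1$ and a pure tensor $\bF$, an $\bF'$ independent of $a,b,c,z$ with $L_k(\bF')=L_{k-1}(\bF)$.

For $\xi\in\Q_\wp^k$ with $\xi_k\neq0$, let $h_\xi\in SL_k$ have rows $\xi_k^{-1}e_1,e_2,\dots,e_{k-1},\xi$. These matrices form a group $R_k$, on which $\mathrm d\xi$ is a right Haar measure, and
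\begin{equation}\label{4.1}
L_k(\bF)=\int L_{k-1}(h_\xi\bF)\dd\xi.
\end{equation}
If $z_\wp\in GL_{k-1}$ and $v\in\Q_\wp^k$, then
\begin{equation}\label{4.2}
W_{u(v)F}^\eta(zh_\xi)=\psi(\eta_k\,\xi\cdot v)\,W_F^\eta(zh_\xi).
\end{equation}

Let $\wp=p$, and suppose that the $F_i$ are fixed by $K(p^\nu)$ at $p$, with $\nu\geq1$. Choose $i$ with $\eta_k^{(i)}=1$ and replace $F_i$ by
$$
\int_{p^{-\nu}\Z_p^k}\overline\psi(v_k)\,u(v)F_i\dd v.
$$
By \eqref{4.2}, this multiplies the integrand in \eqref{4.1} by $p^{k\nu}$ on $e_k+p^\nu\Z_p^k$, and by zero elsewhere. On that set $h_\xi$ fixes $\bF$, so $L_k(\bF')=L_{k-1}(\bF)$. The new vector is a finite combination of translates, of total weight $p^{k\nu}$, each fixed by $K(p^{3\nu})$. In the spherical case we start with $\nu=1$ and make at most four steps. This gives $T_p$.

Let $\wp=\infty$. We use the theorem of Dixmier and Malliavin \cite{DM}: in a smooth Fr\'echet representation of a Lie group, every vector is a finite sum of convolutions of vectors with smooth compactly supported functions. We first show that if $\eta_k=\pm1$ and $\beta\in C_c^\infty(R_k)$, then for each $F$ there is an $F'$ with
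\begin{equation}\label{4.3}
W_{F'}^\eta(zh_\xi)=\beta(h_\xi)W_F^\eta(z)\qquad(z_\infty\in GL_{k-1}(\R)).
\end{equation}
Write $F=\sum_l\int_{R_k}\beta_l(h)\,hG_l\dd h$, with left Haar measure. Then
$$
\beta(h_\xi)W_F^\eta(z)=\sum_l\int_{R_k}\beta(h_\xi)\beta_l(h_\xi h)\,W_{hG_l}^\eta(zh_\xi)\dd h.
$$
By Fourier inversion in $\xi$, we have $\beta(h_\xi)\beta_l(h_\xi h)=\int\Omega_l(v,h)\psi(\eta_k\,\xi\cdot v)\dd v$. The function $\Omega_l$ is Schwartz in $v$ and compactly supported in $h$. By \eqref{4.2}, the vector
$$
F'=\sum_l\iint\Omega_l(v,h)\,u(v)hG_l\dd v\dd h
$$
satisfies \eqref{4.3}. It depends on $\eta$ only through $\eta_k$.

Now let $i$ be the index with $\eta_k^{(i)}=0$, and write $F_i=\sum_l\int\gamma_l(h_\xi)\,h_\xi G_l\dd\xi$ with $\gamma_l\in C_c^\infty(R_k)$. For each $l$, form a tensor by putting $G_l$ in place of $F_i$ and applying \eqref{4.3} to the other two factors. Use $\beta=\gamma_l$ for one of them, and for the other a function $\beta$ equal to $1$ on the support of $\gamma_l$. By \eqref{4.1}, the sum $\bF'$ of these tensors satisfies $L_k(\bF')=L_{k-1}(\bF)$.
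\end{proof}

Choose $F_i$ by Lemma \ref{L2.2}, with weight $\phi_i$ and with the character $\eta^{(i)}$ whose first entry is replaced by $1$. Apply Lemma \ref{L4.2} to $\bF=F_1\otimes F_2\otimes F_3$ at infinity and at the primes dividing $N$, and then apply $\prod_{p\mid d}T_p$. The resulting family $(\bF_d)$ is admissible.

We may assume that $y_\infty>0$ and $y_{\rm fin}\in\widehat\Z^\times$. By Lemmas \ref{L4.1} and \ref{L4.2} and the Iwasawa decomposition at the primes $p\nmid Nd$,
\begin{equation}\label{4.4}
J_{\bF_d}(y)=c_d|y|^{2-n}\sum_t\prod_{j=1}^{n-1}|\alpha_j(t)|^{-j(n-1-j)}\sum_{a+b+c=0}\cW_\bF^{a,b,c}(\underline yt),
\end{equation}
where $c_d=c_0\prod_{p\nmid Nd}\prod_{k=2}^{n-1}(1-p^{-k})\asymp1$. Here $t=\diag(t_1,\dots,t_{n-1},1)$ runs, modulo units, over the matrices of determinant one whose entries are ideles trivial at infinity and at the primes dividing $Nd$.

The terms with $abc=0$ vanish by Lemma \ref{L2.2}. We evaluate the others by \eqref{2.3}, \eqref{2.4} and Lemma \ref{L2.2}. For $j\geq2$, the ideal of $\alpha_j(t)$ must be generated by a positive integer $m_j$ coprime to $Nd$. That of $\alpha_1(t)$ is then generated by $1/M$, where $M=\prod_{j=2}^{n-1}m_j^j$. Hence $(a,b,c)=M(a',b',c')$ with integers $a',b',c'$. The Hecke coefficients, central characters and weights combine to give the term $(a',b',c')$ of $w(\mm)\mathscr S_\mm(1/(|y|M))$, with $m_n=1$.

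It remains to collect the absolute values. The $i$-th factor of $\cW_\bF^{a,b,c}(\underline yt)$ contributes $|y|^{\rho_1^{(i)}}\prod_j|\alpha_j(t)|^{\rho_j^{(i)}}$, with the following exponents.
$$
\begin{array}{c|c|c}
&r=4&r=5\\ \hline
\rho^{(1)}&(1,\,1,\,1)&(3/2,\,2,\,5/2,\,2,\,3/2)\\
\rho^{(2)}&(1,\,1,\,0)&(2,\,3,\,3,\,3,\,2)\\
\rho^{(3)}&(3/2,\,2,\,3/2)&(2,\,3,\,3,\,2,\,0)
\end{array}
$$
In both cases $\sum_i\rho_j^{(i)}-j(n-1-j)=1+j/2$. So the total factor in \eqref{4.4} is
$$
|y|^{\frac32}M^{\frac32}\prod_{j=2}^{n-1}m_j^{-1-\frac j2}=|y|^{\frac32}\frac M{|\mm|}.
$$
This proves Proposition \ref{P3.2}.

\section{Estimation of the period $J_\bF(y)$}

We now prove Proposition \ref{P3.3}. Exponents written $O(1)$ depend only on $A$. It suffices to treat one of the translated triples that make up $\bF_d$. Let $\varphi$ be its factor on $GL_{n-1}$, and let $F$ be the product of the other two. The central character $\omega$ of $F$ is trivial on $\R_{>0}$, and takes the value $\chi(p)^{n/2}$ on a uniformizer at $p\nmid Nd$. All factors are fixed by $K(L)$, where $L\ll d^{O(1)}$ has the same prime divisors as $Nd$. We write $J_{F,\varphi}$ for the period \eqref{3.2}, and $\bar s\in SL_{n-1}$ for the image of $s\in S_n$.

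Let $\cM$ be the space of $n\times(n-1)$ matrices. Put $\nu=n(n-1)$ and $\Xi_0=\binom{I_{n-1}}{0}$. Let $Q\subset SL_n(\R)$ be the lower parabolic subgroup of type $(n-1,1)$. The map $x\mapsto x^{-1}\Xi_0$ embeds $Q$ as an open subset of $\cM(\R)$.

Let $\kappa$ be large. Given $\beta\in C_c^\kappa(Q)$, we define a function $\Phi$ on $\cM(\A)$ as a product of local factors.
\begin{itemize}
\item The measure $\Phi_\infty(\Xi)\dd\Xi$ is the image of $\beta(x)\dd x$ under the above embedding.
\item For $p\mid L$, $\Phi_p$ is the indicator function of $\Xi_0+L\cM(\Z_p)$, divided by the volume of that set.
\item For $p\nmid L$, $\Phi_p$ is the indicator function of $\cM(\Z_p)$.
\end{itemize}
With the real number $t=y^{1/\nu}$, put
$$
\Theta(x)=\int_{[SL_{n-1}]}\sum_{\Xi\in\cM(\Q)}\Phi(tx^{-1}\Xi h)\,\varphi(h)\dd h,\qquad x\in[SL_n].
$$

Only matrices of rank $n-1$ contribute to $\Theta$. Indeed, $\varphi$ has mean zero, which disposes of $\Xi=0$. The sum over the matrices with a given proper nonzero kernel is left invariant, as a function of $h$, under the unipotent radical of the stabilizer of that kernel. After unfolding, its contribution vanishes because $\varphi$ is cuspidal.

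\begin{lemma}\label{L5.1}
Let $G$ be $F$ or a right derivative of $F$, and put $G^\beta=\int_Q\beta(x)\,xG\dd x$. With a constant $c_d'\asymp1$, we have
$$
\int_{[SL_n]}G(x)\Theta(x)\dd x=\frac{c_d'}{y}\sum_{(m,Nd)=1}\frac{\chi(m)^{n/2}A_*(m)}{m^{1+n/2}}\,J_{G^\beta,\varphi}(ym_*^{-n}).
$$
\end{lemma}

\begin{proof}
The group $SL_n\times SL_{n-1}$ acts transitively on the matrices of full rank. The stabilizer of $\Xi_0$ consists of the pairs $(s,\bar s)$ with $s\in S_n$. So the left side unfolds to an absolute constant times
\begin{equation}\label{5.1}
\int_{\cM(\A)}\Phi(t\Xi)\mathcal J(\Xi)\dd\Xi,\qquad
\mathcal J(x^{-1}\Xi_0h)=\int_{[S_n]}G(sx)\varphi(\bar sh)\dd s.
\end{equation}

To justify this, put $z_u=\diag(u,\dots,u,u^{1-n})$ for real $u>0$. We may take $h=1$ and $x=s_0z_uk$, with $s_0\in S_n(\A)$ and $k$ in the maximal compact subgroup. The maximal minors of $\Xi$ have adelic norm $u^{1-n}$, so $u\gg t$ on the support of $\Phi(t\Xi)$. The archimedean component of $\bar s_0$ can be chosen with $\|\bar s_0\|\ll u^{O(1)}$, and its finite components have polynomially bounded denominators, since $\Xi_{\rm fin}$ is integral and $\Xi_\infty$ lies in a compact set of matrices of full rank. (In this paragraph constants may depend on $t$ and $d$.) One factor of $F$ has vanishing constant term along $\cU_{n-1}$. By Lemma \ref{L2.3}, $G(sz_uk)$ is $O(u^{-A})$ for every $A$, unless the height of $\bar s$ in $[SL_{n-1}]$ exceeds a fixed positive power of $u$. More precisely, $G$ is integrable over each of the orbits $[S_n]z_uk$, with integral bounded for $u\gg t$. For $r=4$ this is clear, since $G$ is bounded. For $r=5$ we avoid estimating these integrals directly, and argue as follows.

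Carry out the integration over $h$ first. This writes $\Theta(x)=\sum_{\gamma\in S_n(\Q)\backslash SL_n(\Q)}\Psi(\gamma x)$, with
\begin{equation}\label{5.2}
\Psi(x)=\int_{SL_{n-1}(\A)}\Phi(tx^{-1}\Xi_0h)\varphi(h)\dd h.
\end{equation}
For $x=z_uk$ the integrand has compact support, and $\Psi(sz_uk)$ is the value at $\bar s$ of a convolution of $\varphi$. Its finite part is a combination of Hecke operators and translations in $SL_{n-1}(\widehat\Z)$. Since $\det h=1$, the support conditions on $\Phi$ force $u\asymp t$ for such $x$. A general element of $SL_n(\A)$ has the form $s\gamma z_uk$, with $\gamma=\diag(m^{-1},1,\dots,1,m)$ and $m\in\Q_{>0}$. The local computation below shows that $\Psi(s\gamma z_uk)$ vanishes unless $m$ is an integer and $u^{n-1}\asymp mt^{n-1}$. In that case it is $O(m^{O(1)})$ times a rational translate of a cusp form in $\bar s$, taken from a bounded set of vectors of the representation of $\varphi$. By Lemma \ref{L2.3},
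$$
G(sz_uk)\ll_A u^{-A}\|\bar s\|^{O_A(1)}
$$
for $u\gg t$ and $\bar s$ in a Siegel set. Hence $G\Psi$ is absolutely integrable on $S_n(\Q)\backslash SL_n(\A)$, for both values of $r$. This proves \eqref{5.1}, where the integral is taken first over the matrices whose maximal minors generate a given ideal $m\widehat\Z$, and then summed over $m$.

We now compute place by place. Let $p\mid L$. Each matrix in the support of $\Phi_p$ is $k^{-1}\Xi_0$ with $k\in K(L)\cap SL_n(\Z_p)$. So the integration at $p$ has no effect.

Let $p\nmid L$. An integral matrix of full rank is $k\Xi_0P$, with $k\in SL_n(\Z_p)$ and $P$ integral. The measure is $\prod_{j=2}^n(1-p^{-j})|\det P|^n\dd k\dd^\times P$, where $GL_{n-1}(\Z_p)$ has volume one. If $\det P=m=p^l$, then
$$
\Xi_0P=x^{-1}\Xi_0h,\qquad x=\diag(m^{-1},1,\dots,1,m),\quad h=\underline m^{-1}P.
$$
Integration over the $P$ with $|\det P|=m^{-1}$ applies a Hecke operator to $\varphi$, with eigenvalue $m^{(n-2)/2}A_*(m)$. Moreover $x=m\diag(x',1)$, where $x'=m^{-1}\underline m^{-1}\in GL_{n-1}(\Q_p)$ has determinant $m^{-n}$. Since $\varphi$ has trivial central character, $\varphi(\bar s\,\underline m^{-1})=\varphi(\bar sx')$. Thus these $P$ multiply the argument of the period by $m_*^{-n}$, and they contribute the factor
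$$
m^{-n}\,m^{(n-2)/2}A_*(m)\,\chi(m)^{n/2}.
$$

At infinity we have $t^{-1}\Xi_0=z_t^{-1}\Xi_0$ and $z_t=t^{1-n}\diag(t^nI_{n-1},1)$. The last matrix has determinant $y$. The substitution $\Xi\mapsto t^{-1}\Xi$ therefore gives the factor $y^{-1}$, replaces $G$ by $G^\beta$, and multiplies the argument of the period by $y$.
\end{proof}

\begin{lemma}\label{L5.2}
(1) For $2\leq j\leq n-2$, the constant term of $\Theta$ along $\cU_j$ vanishes.

(2) Let $B$ be an integer with $\nu<B\leq\kappa$, and let $D$ be a right derivative of order at most $\kappa-B$. For $x\in SL_n(\R)SL_n(\widehat\Z)$, we have
$$
D\Theta(x)\ll_{B,D,\beta}d^{O_B(1)}\,t^{B-\nu}\|x\|^B.
$$
\end{lemma}

\begin{proof}
(1) Use the expression of $\Theta$ in terms of \eqref{5.2}, which converges absolutely and locally uniformly. Its terms are indexed by the nonzero row vectors $\xi=e_n\gamma$. The function $s\mapsto\Psi(sx)$ is a cusp form in $\bar s$, and $\bar s$ is the action of $s$ on $\Q^n/\Q e_n$.

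Write $\cU_j=1+\mathrm{Hom}(\Q^n/\mathcal E,\mathcal E)$, where $\dim\mathcal E=n-j$. The stabilizer of $\xi$ in $\cU_j$ acts on $\Q^n/\Q\xi$ as the full unipotent radical attached to the image of $\mathcal E$. This image is nonzero and proper, because $2\leq\dim\mathcal E\leq n-2$. By cuspidality, each $\cU_j(\Q)$-orbit of vectors $\xi$ contributes zero to the constant term.

(2) Applying $D$ only replaces $\Phi_\infty$ by another compactly supported function of class $C^B$. By Poisson summation, the sum over $\Xi$ equals
$$
t^{-\nu}\sum_{\Xi\in\cM(\Q)}\widehat\Phi\big(t^{-1}x^{\mathsf T}\Xi\,(h^{\mathsf T})^{-1}\big).
$$
The term $\Xi=0$ disappears on integration against $\varphi$. Take $h_\infty$ in a Siegel set and $h_{\rm fin}\in SL_{n-1}(\widehat\Z)$. The finite part of $\widehat\Phi$ is bounded by $1$ and restricts $\Xi$ to $L^{-1}\cM(\Z)$. Since $\widehat\Phi_\infty(\Xi)\ll|\Xi|^{-B}$ and $B>\nu$, the remaining terms add up to
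$$
O\big(t^{-\nu}(Lt\|x\|\|h\|)^B\big).
$$
Finally, $\varphi$ is the translate of a fixed cusp form by a matrix of height $d^{O(1)}$. Its rapid decay gives $\int\|h\|^B|\varphi(h)|\dd h\ll d^{O_B(1)}$.
\end{proof}

Fix an integer $B>\nu(A+1)$. Let $x_\infty$ lie in a Siegel set, let $x_{\rm fin}\in SL_n(\widehat\Z)$, and let $\alpha$ be the largest of the simple roots $\alpha_j$ of its diagonal part. Then $\|x\|\ll\alpha^n$. For every $j$, one of the factors of $F\Theta$ has vanishing constant term along $\cU_j$:
\begin{itemize}
\item for $r=4$, the cusp form $F_3$;
\item for $r=5$ and $j\neq3$, the form $F_2$, by Lemma \ref{L2.1} (2);
\item for $r=5$ and $j=3$, the series $\Theta$, by Lemma \ref{L5.2} (1).
\end{itemize}
All derivatives of the two factors of $F$ are $O(d^{O(1)}\|x\|^{C_0})$, with an absolute $C_0$. By Leibniz's rule and Lemmas \ref{L2.3} and \ref{L5.2} (2), every derivative $G$ of $F$ satisfies
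$$
G(x)\Theta(x)\ll d^{O_\kappa(1)}\,t^{B-\nu}\|x\|^{B+2C_0}\alpha^{B-\kappa}.
$$
Take an integer $\kappa\geq B+n(B+2C_0)$. Then
\begin{equation}\label{5.3}
y\int_{[SL_n]}G(x)\Theta(x)\dd x\ll d^{O(1)}t^B\leq d^{O(1)}y^A.
\end{equation}

A parametrix for a high power of an elliptic operator on $Q$ provides finitely many functions $\beta_l\in C_c^\kappa(Q)$ and right derivatives $D_l$, depending only on $\kappa$, such that $F=\sum_l(D_lF)^{\beta_l}$ for every smooth $F$. Apply Lemma \ref{L5.1} and \eqref{5.3} with $G=D_lF$ and $\beta=\beta_l$, and sum over $l$. Proposition \ref{P3.3} follows.

\end{document}
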